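\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof: }}{\hfill$\square$\par\bigskip}
\newcommand{\topic}[1]{\bigskip\noindent{\it #1}}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bp}{\mathbb P}
\newcommand{\ba}{\mathbb A}
\newcommand{\ga}{\mathbb G_a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bun}{\mathrm{Bun}}
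\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\title{Vector bundles on Birkhoff varieties\\ and on moduli stacks of $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply-connected complex algebraic group, and let $C$ be a smooth connected projective curve of any genus. For an effective divisor $D$ on $C$, put $G_D=G(\cO_D)$, and let $\cM_D$ be the stack of $G$-bundles on $C$ trivialized over $D$. Fix a closed subgroup $K_D\subset G_D$ and set
$$\cM=\cM_D/K_D .$$
Thus $\cM$ is the moduli stack of $G$-bundles with an arbitrary level structure. For $D=0$ it is $\Bun_G$.

There are two evident sources of vector bundles on $\cM$. One is the positive generator $\cL$ of $\Pic \Bun_G\cong\bz$. The other is the preimage $K$ of $K_D$ in $\prod_{x\in C}G(\hat\cO_x)$. By a {\it representation} of $K$ we mean a finite-dimensional algebraic representation $V$ of its image $K_{D'}\subset G_{D'}$, for some $D'\geq D$. Since $\cM_{D'}\to\cM$ is a $K_{D'}$-torsor, $V$ determines a vector bundle $\cE(V)$ on $\cM$, called an {\it evaluation bundle}.

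For $C=\bp^1$ these stacks include the quotients of affine flag varieties by congruence subgroups, and Birkhoff varieties are the preimages of closed substacks. Gutzwiller and Mitchell \cite{GM} proved that an affine flag variety deformation retracts onto each of its Birkhoff varieties. Their model was a linear subspace of finite codimension in $\bp^\infty$. The algebraic geometry of $\bp^\infty$ is also very rigid: by the Babylonian tower theorem of Barth--Van de Ven, Tyurin and Sato \cite{BV,Ty,Sa}, all of its vector bundles split. Our main theorem is an analog of both results. It describes every vector bundle on $\cM$, and gives the same description on every closed substack.

\begin{theorem}\label{main}
Let $Z$ be a nonempty closed substack of $\cM$, for example $\cM$ itself.

a) Every vector bundle $E$ on $Z$ has a unique finite decreasing filtration by subbundles $F^k$, $k\in\bz$, such that
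$$F^k/F^{k+1}\cong(\cL^k\otimes\cE(V_k))|_Z$$
for representations $V_k$ of $K$. All homomorphisms of vector bundles preserve these filtrations.

b) The functor $V\mapsto\cE(V)|_Z$ is fully faithful. In particular $E$ determines the $V_k$.

c) The restriction $H^*(\cM,\cE(V))\to H^*(Z,\cE(V))$ is an isomorphism, and $H^*(Z,\cL^{-k}\otimes\cE(V))=0$ for $k>0$.
\end{theorem}

Here $Z$ may be reducible or non-reduced, and may have any codimension. In rank one the theorem says that $\Pic\cM\to\Pic Z$ is always an isomorphism.

Now let $\cF=G(\bc[z,z^{-1}])/P_I$ be an affine flag variety, where $P_I\subset G(\bc[z])$ is a standard parabolic subgroup. Let $\hat\cF=G(\bc((z^{-1})))/P_I$ be Kashiwara's thick flag scheme. Write $Z_\lambda\subset\cF$ and $\hat Z_\lambda\subset\hat\cF$ for the Birkhoff varieties; for $\lambda=1$ these are $\cF$ and $\hat\cF$. Call a vector bundle {\it homogeneous} if it is the tensor product of a power of $\cL$ with the bundle associated to a finite-dimensional representation of $P_I$.

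\begin{theorem}\label{birkhoff}
a) Every vector bundle on $\hat Z_\lambda$ is an iterated extension of restrictions of homogeneous bundles.

b) The same holds for every vector bundle on $Z_\lambda$ that is equivariant for the $\bc^\times$-flow of \cite{GM}. If $\cF$ is the full flag variety, such a bundle is an iterated extension of line bundles.
\end{theorem}

We do not know whether equivariance can be dropped in (b). By a separate and elementary argument we also settle the question on equivariant cohomology left open in \cite[\S 6.3]{GM}: the full rational Goresky--Kottwitz--MacPherson theorem holds for finite unions of Birkhoff varieties (Theorem~\ref{gkm}).

Line bundles on $\Bun_G$ and its parabolic variants were classified in \cite{BL,KNR,LS,So,Te,F}, and we use that classification. Teleman \cite{Te} computed the cohomology on $\Bun_G$ of line bundles twisted by evaluation bundles. We are not aware of an earlier description of all vector bundles in any rank greater than one. Babylonian tower theorems are known for linear ind-Grassmannians and related spaces \cite{Sa,DP,PT}, and for complete intersections in them \cite{E}. From this work we borrow the idea of studying the lines on which a bundle is most unbalanced. In those spaces, however, the lines through a point form an infinite-dimensional family, while in the affine Grassmannian they form a finite-dimensional one. We compensate by making Hecke modifications at many points of $C$. The use of auxiliary points recalls Drinfeld's connectedness argument in \cite{LS}.

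Two geometric facts drive the proof. The first is finite-dimensional: a $\ga^N$-equivariant bundle of rank $r$ on $(\bp^1)^N$ is filtered by line bundles on a face of codimension at most $r^3$, however large $N$ is (Proposition~\ref{cube}). The second is that $Z$ contains every $G$-bundle with enough unipotent automorphisms of a certain kind (Lemma~\ref{deep}). Consequently any finite number of nonempty closed conditions can be imposed simultaneously, at a bundle whose Hecke modifications include an equivariant cube. Together these facts control $E$ on rational families of modifications. Closures of unipotent orbits then take the place of the deformation retraction of \cite{GM}, and carry this control to all of $Z$.

\topic{Organization of the paper:} Notation and Hecke modifications are set up in \S 2. The finite-dimensional results are in \S 3, and the geometry of closed substacks is in \S 4. In \S 5 we restrict $E$ to rational families. The theorems are proved in \S 6. An appendix collects standard facts on Schubert varieties and uniformization in the form we need.

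\section{Preliminaries}

Schemes and stacks are over $\bc$, points are $\bc$-points, and varieties are integral. Vector bundles have finite rank, and a bundle and its pullbacks are denoted by the same letter. A {\it filtration} is a finite decreasing filtration by subbundles, indexed by $\bz$, with quotients $\gr^k=F^k/F^{k+1}$. A finite subset of $C$ is identified with a reduced divisor, and $D$ also denotes the support of $D$.

\subsection{Notation}

\noindent{\it Affine Grassmannians.} For $x\in C-D$ with local coordinate $t$, let $\Gr_x=G(\bc((t)))/G(\bc[[t]])$, with base point $o$. For finite $S\subset C-D$ put $\Gr_S=\prod_{x\in S}\Gr_x$. For countable $\Sigma\subset C-D$, let $\Gr_\Sigma$ be the union of the $\Gr_S$ over finite $S\subset\Sigma$, the remaining coordinates being $o$.

A {\it Schubert variety} in $\Gr_S$ is a product of Schubert varieties of the factors. Such a variety $X$ is normal, projective and rational, and $H^i(X,\cO)=0$ for $i>0$. Every closed subscheme of finite type of $\Gr_S$ is contained in one. See \cite[Chapter 8]{K1} and \cite{LS,F}.

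\topic{Uniformization.} For $\Sigma\neq\emptyset$, let $\Gamma_\Sigma$ be the ind-group of maps $\gamma:C-S\to G$, where $S\subset\Sigma$ is finite and $\gamma|_D\in K_D$. Regluing the trivial bundle gives a map $u:\Gr_\Sigma\to\cM$, which identifies $\cM$ with $[\Gamma_\Sigma\backslash\Gr_\Sigma]$ (Proposition~\ref{unif}). For a closed substack $Z$ we write $Z_\Sigma$ for the scheme-theoretic preimage $u^{-1}Z$. Vector bundles on $Z$ are then the same as $\Gamma_\Sigma$-equivariant vector bundles on $Z_\Sigma$.

\topic{Lines and cubes.} Let $e_\pm:\ga\to G$ be the root subgroups of $\pm\theta$, where $\theta$ is the highest root. Let $\ell_x\cong\bp^1$ be the closure of $\{e_-(c/t)o:c\in\bc\}$ in $\Gr_x$. It does not depend on $t$, and it varies algebraically with $x$. A {\it line} in $\Gr_S$ is a translate of some $\ell_x$ by the product of the loop groups. We put $Q_S=\prod_{x\in S}\ell_x$.

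A calculation in $SL_2$ shows that for $f\in t\bc[[t]]$ the element $e_+(f)$ preserves $\ell_x$, and that its action depends only on $f$ modulo $t^2$. The resulting action of $\ga$ is the translation action on $\bp^1$, with $o$ as the point $\infty$.

\topic{Unipotent groups.} For a divisor $\Delta$ on $C$, define the vector group
$$A(\Delta)=\{e_+(f):f\in H^0(C,\cO(\Delta))\}.$$
The closure of an $A(\Delta)$-orbit in $\Gr_y$ is a rational projective variety. By Borel's theorem it contains a fixed point. The elements $e_+(f)$ that fix a given point of $\Gr_y$ have poles of bounded order at $y$. Hence the dimension of the orbit of that point under $A(ny+\Delta)$ tends to infinity with $n$.

\subsection{Hecke modifications}

A {\it frame} $b$ along $S$ is a point of $\cM$ together with trivializations of its $G$-bundle on the formal discs at the points of $S$. Regluing along these discs defines a map
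$$h_b:\Gr_S\to\cM .$$
If $g$ is in the product of the loop groups, then $h_b\circ g=h_{b'}$ for another frame $b'$. The bundle $h_b^*\cL$ is the external product of the ample generators of the groups $\Pic\Gr_x$ \cite{LS,So,F}. In particular it is independent of $b$ and has degree one on every line.

Let $\cM(mS)$ be the stack of points of $\cM$ with a trivialization over $mS$. It is a stack of the same kind as $\cM$, with $D+mS$ in place of $D$. All of these stacks are smooth and connected, hence irreducible.

Let $X\subset\Gr_S$ be a projective variety. We say that $m\geq1$ is {\it large for} $X$ if the congruence subgroups of level $m$ in the groups $G(\bc[[t]])$ act trivially on $X$. In that case $h_b|_X$ depends only on the image of $b$ in $\cM(mS)$, and these maps form a morphism $\cM(mS)\times X\to\cM$. If $S'$ is disjoint from $S\cup D$, and $b$ is the image in $\cM(mS)$ of $q\in\Gr_{S'}$, then
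\begin{equation}\label{compat}
h_b(p)=u(p,q)\qquad(p\in X).
\end{equation}

\section{Standard bundles and equivariant cubes}

\subsection{Standard bundles}

In this subsection $\cL$ denotes any line bundle. A filtration is {\it standard} if each $\gr^k$ is a direct sum of copies of $\cL^k$. A vector bundle is {\it standard} if it has a standard filtration. If $\cL$ is a line bundle on $T$, a filtration on $Y\times T$ is {\it $T$-standard} if $\gr^k\cong W_k\boxtimes\cL^k$ for vector bundles $W_k$ on $Y$.

Call $(T,\cL)$ {\it admissible} if $T$ is a normal rational projective variety of dimension at least two and $\cL$ is nef and big. Then
\begin{equation}\label{van}
H^0(T,\cL^{-k})=0\quad(k>0),\qquad H^1(T,\cL^{-k})=0\quad(k\geq0).
\end{equation}
Indeed, if $T$ is smooth then $H^i(T,\cO)=0$ for $i>0$ by rationality, and $H^i(T,\cL^{-k})=0$ for $k>0$ and $i<\dim T$ by the Kawamata--Viehweg theorem. In general $H^0$ and $H^1$ inject into the corresponding groups of a resolution.

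\begin{lemma}\label{family}
Let $Y$ be a scheme of finite type, $T$ a projective variety with a line bundle $\cL$, and $E$ a vector bundle on $Y\times T$.

a) If $H^0(T,\cL^{-k})=0$ for all $k>0$, then $E$ has at most one $T$-standard filtration.

b) If $(T,\cL)$ is admissible, the points $y$ for which $E_y=E|_{y\times T}$ is standard form an open set. If this set is all of $Y$, then $E$ has a $T$-standard filtration.
\end{lemma}

\begin{proof}
a) For $j<k$ we have $\Hom(W\boxtimes\cL^k,W'\boxtimes\cL^j)=0$. Hence for two such filtrations $F,F'$ the map $F^k\to E/F'^k$ is zero. The same holds with $F$ and $F'$ exchanged.

b) Suppose that $E_y$ is standard, and let $k$ be maximal with $F^kE_y\neq0$. By (\ref{van}), $H^1(E_y\otimes\cL^{-k})=0$, and the sections of $E_y\otimes\cL^{-k}$ are exactly those of the trivial subbundle $F^kE_y\otimes\cL^{-k}$. By cohomology and base change, the direct image $W_k$ of $E\otimes\cL^{-k}$ on $Y$ is locally free near $y$ and commutes with base change. Since $T$ is proper, $W_k\boxtimes\cL^k\to E$ is a subbundle over a neighborhood of $y$. The quotient is standard at $y$. Induction on the rank now gives a $T$-standard filtration over a neighborhood of $y$. These local filtrations glue by (a).
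\end{proof}

The pair $(\bp^1\times\bp^1,\cO(1,1))$ is admissible, and here $H^1(\cL^k)=0$ for all $k\in\bz$. So on this surface every iterated extension of powers of $\cL$, in any order, is a direct sum and is standard.

\subsection{Equivariant bundles on a cube}

Let $\ga^N$ act on $(\bp^1)^N$ by translations. A {\it face} is a subvariety obtained by setting some coordinates equal to $\infty$. The faces are the orbit closures, and all of them contain the {\it corner} $(\infty,\dots,\infty)$.

\begin{proposition}\label{cube}
Let $E$ be a $\ga^N$-equivariant vector bundle of rank $r$ on $(\bp^1)^N$. Then on some face of codimension at most $r^3$, $E$ is an iterated extension of line bundles.
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose first that on each one-dimensional face $E$ is a sum of line bundles of equal degree. After a twist, we may assume that $E$ is trivial on these faces. For each direction, the parallel coordinate lines on which $E$ is trivial form an invariant open subset of $(\bp^1)^{N-1}$ containing the corner. This subset is therefore everything. So $E$ is pulled back along each projection $(\bp^1)^N\to(\bp^1)^{N-1}$, and it follows that $E$ is trivial.

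Otherwise write $(\bp^1)^N=\bp^1\times B$ and $E_b=E|_{\bp^1\times b}$, choosing the first factor so that the summands of $E_{b_0}$ at the corner $b_0\in B$ do not all have the same degree. The action of the first copy of $\ga$ identifies $E|_{\ba^1\times B}$ with the pullback of $E|_{0\times B}$. Trivialize the latter bundle on a neighborhood $B^\circ$ of $b_0$. We obtain a family of bundles on $\bp^1$ trivialized over $\ba^1$, that is, a morphism $\phi$ from $B^\circ$ to the affine Grassmannian of $GL_r$.

The group $\ga^{N-1}$ commutes with the first copy of $\ga$. So for $b,b'$ in its open orbit, there is an isomorphism $E_b\cong E_{b'}$ that is given over $\ba^1$ by a constant matrix. Thus $\phi$ maps a dense open subset of $B^\circ$ into a single $GL_r(\bc)$-orbit, and the closure of its image has dimension at most $r^2$. The fiber of $\phi$ through $b_0$ therefore has codimension at most $r^2$.

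The set $\{b:E_b\cong E_{b_0}\}$ contains this fiber and is a union of orbits. Hence it contains an orbit of codimension at most $r^2$. Let $B'$ be the closure of that orbit. By semicontinuity, each function $h^0(E_b(k))$ on $B'$ is minimal on the open orbit and maximal at $b_0$. So the splitting type is constant on $B'$.

The summands of largest degree now form an equivariant subbundle $E'$ of $E|_{\bp^1\times B'}$, of some rank $s$ with $0<s<r$. Apply the inductive hypothesis to $E'$, and then to $E/E'$ on the resulting face. The total codimension is at most $r^2+s^3+(r-s)^3\leq r^3$.
\end{proof}

\begin{corollary}\label{square}
Suppose in addition that $N\geq r^3+2r+2$, and that $\ch_2(E)$ has the same degree on all two-dimensional faces. Then $E$ is standard, with respect to $\cO(1,1)$, on some two-dimensional face.
\end{corollary}

\begin{proof}
On a face of dimension $2r+2$, the bundle $E$ is an iterated extension of line bundles $\cO(m_1^j,\dots,m_{2r+2}^j)$, $1\leq j\leq r$. Put $v_i=(m_i^1,\dots,m_i^r)\in\bz^r$. The degree of $\ch_2(E)$ on the face with coordinates $i\neq k$ is the dot product $v_i\cdot v_k$. As these products are all equal, the $r+1$ vectors $v_{2i-1}-v_{2i}$ are pairwise orthogonal. One of them must vanish. On the corresponding face $E$ is an iterated extension of powers of $\cO(1,1)$.
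\end{proof}

\section{Closed substacks and unipotent orbits}

From now on $Z$ is a nonempty closed substack of $\cM$.

\subsection{Fixed points}

\begin{lemma}\label{hit}
There is a finite set $S_0\subset C-D$, disjoint from any prescribed finite set, such that $h_b(Q_{S_0})$ meets $Z$ for every frame $b$ along $S_0$.
\end{lemma}

\begin{proof}
Passing to the preimage of $Z$, we may assume that $\cM=\cM_D$. Choose a point of $Z$, with underlying bundle $\cP$. Its tangent space in $\cM$ is $H^1(C,\ad\cP(-D))$, which is dual to $H^0(C,(\ad\cP)^*\otimes\Omega_C(D))$.

A trivialization of $\cP$ at $x$ identifies the lowest root vector with some $\xi\in(\ad\cP)_x$. The tangent vector to $\ell_x$ at $o$ then gives, up to a nonzero scalar, the functional $\omega\mapsto\langle\omega(x),\xi\rangle$. As the trivialization varies, the vectors $\xi$ span $(\ad\cP)_x$. Moreover a nonzero $\omega$ vanishes at only finitely many points. Choosing points one at a time, we obtain $S_0$, avoiding the prescribed set, and a frame $b_0$ on $\cP$ such that $h_{b_0}:Q_{S_0}\to\cM$ is smooth at $o$.

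Let $m$ be large for $Q_{S_0}$. The map
$$\cM(mS_0)\times Q_{S_0}\to\cM(mS_0)\times\cM,\qquad(b,p)\mapsto(b,h_b(p))$$
is smooth at $(b_0,o)$, so its image contains a neighborhood of $(b_0,\cP)$. Thus $h_b(Q_{S_0})$ meets $Z$ for all $b$ in a nonempty open set. The condition is closed in $b$, since $Q_{S_0}$ is proper. As $\cM(mS_0)$ is irreducible, it holds for every $b$.
\end{proof}

\begin{lemma}\label{deep}
Let $S_0$ be as in Lemma~\ref{hit}, and suppose that $D$, $S_0$, $S$ and $\{y\}$ are pairwise disjoint. Let $X\subset\Gr_S$ be a projective variety, let $m$ be large for $X$, and suppose that
$$n>\deg\Omega_C+\deg D+m|S|+2|S_0|.$$
If $q\in\Gr_y$ is fixed by $A(ny-D-mS)$, then $u$ maps $X\times q$ into $Z$.
\end{lemma}

\begin{proof}
Let $p\in X$. By (\ref{compat}) and Lemma~\ref{hit}, the preimage of $Z$ in $Q_{S_0}\times p\times q$ is a nonempty closed set. It is stable under $A(ny-D-mS-S_0)$, since this group fixes $p$ and $q$ and lies in $\Gamma_{S_0\cup S\cup y}$. Because $H^1(\cO(ny-D-mS-2S_0))=0$, the group acts on $Q_{S_0}$ through a surjection onto $\ga^{S_0}$. Hence the preimage contains the corner $o\times p\times q$. Since $X$ is reduced, this proves the lemma.
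\end{proof}

\begin{corollary}\label{meet}
a) Fix $y\notin D$. For $n\gg0$, every point of $\Gr_y$ fixed by $A(ny-D)$ maps into $Z$. Hence any finitely many nonempty closed substacks of $\cM$ have a common point.

b) If $m$ is large for $X\subset\Gr_S$, then $\{b\in\cM(mS):h_b(X)\subset Z\}$ is closed and nonempty.
\end{corollary}

\begin{proof}
Part (a) is the case $S=\emptyset$ of the lemma. In (b) the set is nonempty by the lemma and (\ref{compat}). Its complement is the projection of an open subset of $\cM(mS)\times X$, and so is open.
\end{proof}

Part (a) applies equally to the stacks $\cM(mS)$.

\subsection{Moving a subscheme inside $Z$}

The next result moves a subscheme of $Z_S$, without leaving $Z$, to a position where a whole Schubert variety around it lies in $Z$.

\begin{proposition}\label{sweep}
Let $Y\subset Z_S$ be a closed subscheme of finite type, and let $X\subset\Gr_S$ be a Schubert variety containing $Y$. Let $y\notin S\cup D$ and $d\geq2$. Then there are a smooth rational projective variety $T$ of dimension at least $d$, a point $t_0\in T$, and morphisms
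$$\bp^1\stackrel{c}{\longrightarrow}T\stackrel{\nu}{\longrightarrow}\Gr_y$$
with the following properties:

(i) $\nu$ is birational onto its image, $\nu(t_0)=o$, and $\nu c$ is not constant;

(ii) the induced maps from $Y\times T$ and from $X\times\bp^1$ to $\Gr_{S\cup y}$ factor through $Z_{S\cup y}$.
\end{proposition}

\begin{proof}
Let $m$ be large for $X$, and write $A_n=A(ny-D-mS)$. Choose $n_0$ so that Lemma~\ref{deep} applies, and let $q$ be an $A_{n_0}$-fixed point in the closure of $A_{n_0}o$. Next choose $n\geq n_0$ so that $\dim A_no\geq d$ and $A_n$ does not fix $q$. Let $\nu:T\to\overline{A_no}$ be an equivariant resolution, and let $t_0$ be the point over $o$.

The group $A_n$ preserves $Z_{S\cup y}$ and acts trivially on $Y$. Hence $Y\times A_no\subset Z_{S\cup y}$. This open subscheme of $Y\times T$ is schematically dense, so all of $Y\times T$ maps to $Z_{S\cup y}$.

Choose $t_1\in T$ over $q$, and a subgroup $\ga\subset A_n$ that moves $q$. Extend the orbit map of $t_1$ to $c:\bp^1\to T$. Since $A_n$ is commutative, every point of $\nu c(\bp^1)$ is fixed by $A_{n_0}$. By Lemma~\ref{deep}, the variety $X\times\bp^1$ maps to $Z_{S\cup y}$.
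\end{proof}

\section{Restriction to rational families}

Fix a vector bundle $E$ on $Z$. By Corollary~\ref{meet}(a) the stack $Z$ is connected, so $E$ has a constant rank $r$.

Let $T\to\Gr_S$ be a morphism for which $(T,\cL)$ is admissible, and let $m$ be large for its image. Define $\Bad(T)\subset\cM(mS)$ to be the set of $b$ such that $h_b$ maps $T$ into $Z$ and the pullback of $E$ to $T$ is not standard. This set is closed. Indeed, the first condition is closed by Corollary~\ref{meet}(b), and we may apply Lemma~\ref{family}(b) on smooth charts of the reduced substack that it defines. Whether $\Bad(T)$ is empty does not depend on $m$.

\begin{proposition}\label{pairs}
There is a countably infinite set $\Sigma\subset C-D$ such that $\Bad(\ell_x\times\ell_{x'})$ is empty for all distinct $x,x'\in\Sigma$.
\end{proposition}

\begin{proof}
By the infinite Ramsey theorem, it is enough to rule out a set $S$ of $N=r^3+2r+2$ points with $\Bad(\ell_x\times\ell_{x'})\neq\emptyset$ for all distinct $x,x'\in S$. Suppose that $S$ is such a set.

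Fix $y\notin S\cup D$, and choose $S_0$ as in Lemma~\ref{hit}, disjoint from $S\cup y$. Fix $m$ large for $\ell_x$; the same $m$ works for every $x$. Let $q\in\Gr_y$ be a fixed point of $A(ny-D)$. For $n\gg0$ the following statements hold.

\medskip
(i) The map $u$ sends $Q_S\times q$ into $Z$. It also sends $\ell_x\times\ell_{x'}\times q$ into $Z$, for all distinct $x,x'$ outside $D\cup S_0\cup y$. This follows from Lemma~\ref{deep}, where the bound on $n$ does not depend on $x,x'$.

(ii) The image of $q$ in $\cM(mS)$ lies over $\Bad(\ell_x\times\ell_{x'})$ for all distinct $x,x'\in S$. This is Corollary~\ref{meet}(a) for the stack $\cM(mS)$.

(iii) The group $A(ny-D-S)$ acts on $Q_S\times q$ through a surjection onto $\ga^N$.
\medskip

Let $E'$ be the pullback of $E$ to $Q_S\times q$. It is equivariant for the group in (iii). A linear splitting of the surjection makes it $\ga^N$-equivariant.

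The surfaces $\ell_x\times\ell_{x'}\times q$ in (i) form a smooth projective family over the connected variety of pairs $(x,x')$, and the total space of this family maps to $Z$. So $\ch_2(E)$ has the same degree on all of them. They include the two-dimensional faces of $Q_S\times q$. By Corollary~\ref{square}, $E'$ is standard on one of these faces. In view of (\ref{compat}), this contradicts (ii).
\end{proof}

\begin{proposition}\label{rational}
Let $\Sigma$ be as in Proposition~\ref{pairs}, and let $S\subset\Sigma$ be finite. Then $\Bad(T)$ is empty for every morphism $T\to\Gr_S$ with $(T,\cL)$ admissible.
\end{proposition}

\begin{proof}
Choose a Schubert variety $X$ containing the image of $T$, and a point $y\in\Sigma-S$. Suppose that $\Bad(T)\neq\emptyset$. By the two parts of Corollary~\ref{meet}, there is a frame $b$ along $S\cup y$ that lies over $\Bad(T)$ and satisfies $h_b(X\times\ell_y)\subset Z$. Pull $E$ back to $X\times\ell_y$ by $h_b$. We will show that it is standard on $X\times o$. It is then standard on $T$, which is a contradiction.

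For each line $\ell\subset X$, the surface $\ell\times\ell_y$ is a translate of $\ell_x\times\ell_y$ for some $x\in S$. By the choice of $\Sigma$, the bundle $E$ is a direct sum of bundles $\cO(k,k)$ on this surface. Thus the splitting type of $E$ on $p\times\ell_y$ is constant as $p$ moves along a line. By Lemma~\ref{lines} it is constant on $X$.

The Harder--Narasimhan filtrations on these curves therefore form a filtration on $X\times\ell_y$, with $\gr^k=W_k\boxtimes\cO(k)$ for vector bundles $W_k$ on $X$. Restricting to $\ell\times\ell_y$, we see that $W_k\otimes\cL^{-k}$ is trivial on every line $\ell\subset X$. By Lemma~\ref{lines} it is trivial on $X$. So the filtration is standard on $X\times o$.
\end{proof}

\section{The structure of vector bundles}

\subsection{The main theorem}

We apply Proposition~\ref{sweep} twice, first to $E$ and then to cohomology classes.

\begin{lemma}\label{finite}
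Let $\Sigma$ be as in Proposition~\ref{pairs}. Then $E$ is standard on every closed subscheme $Y\subset Z_\Sigma$ of finite type.
\end{lemma}

\begin{proof}
Choose a finite nonempty $S\subset\Sigma$ with $Y\subset Z_S$, a Schubert variety $X\supset Y$ of positive dimension, and $y\in\Sigma-S$. Apply Proposition~\ref{sweep} with $d=2$. Both $T$ and $X\times\bp^1$ are admissible.

By (\ref{compat}) and Proposition~\ref{rational}, $E$ is standard on $p\times T$ for every point $p\in Y$. Lemma~\ref{family}(b) gives a filtration on $Y\times T$ with $\gr^k=W_k\boxtimes\cL^k$. Proposition~\ref{rational} also gives a standard filtration on $X\times\bp^1$. The pullbacks of these two filtrations to $Y\times\bp^1$ are $\bp^1$-standard. Since $\cL$ has positive degree on $\bp^1$, they agree by Lemma~\ref{family}(a). Hence $W_k$ is a direct sum of copies of $\cL^k|_Y$. Now restrict the first filtration to $Y\times t_0$.
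\end{proof}

\begin{lemma}\label{acyclic}
Let $\Sigma\subset C-D$ be any countably infinite set. Then $Z_\Sigma$ is the union of nonempty closed subschemes $Y_1\subset Y_2\subset\cdots$ of finite type with the following property. For $k\geq0$ and $i\leq n$, the restriction
$$H^i(Y_{n+1},\cL^{-k})\to H^i(Y_n,\cL^{-k})$$
is zero unless $i=k=0$, in which case its image consists of the constants.
\end{lemma}

\begin{proof}
Given $Y_n\subset Z_S$, apply Proposition~\ref{sweep} with $y\in\Sigma-S$ and $d=n+1$. Choose $Y_{n+1}$ to contain the scheme-theoretic images of $Y_n\times T$ and $X\times\bp^1$, as well as the $n$th term of a fixed exhaustion of $Z_\Sigma$. The restriction map factors through $H^i(Y_n\times T,\cL^{-k})$.

If $k>0$, this group is zero by the K\"unneth formula and Kawamata--Viehweg vanishing on $T$. If $k=0$, it equals $H^i(Y_n,\cO)$. So a class has the same restriction to $Y_n\times t_0$ as to $Y_n\times c(0)$. For a class coming from $Y_{n+1}$, the latter restriction extends to $X\times c(0)$. Finally, $H^*(X,\cO)=\bc$.
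\end{proof}

The cohomology of an ind-scheme is the derived inverse limit of the cohomology of its terms. The lemma therefore gives, for every affine scheme $B$,
\begin{equation}\label{acyc}
R\Gamma(B\times Z_\Sigma,\cO)=\cO(B),\qquad R\Gamma(B\times Z_\Sigma,\cL^{-k})=0\quad(k>0).
\end{equation}
Taking a further limit, we get the same for the ind-affine schemes $B=\Gamma_\Sigma^{\,p}$.

\topic{Proof of Theorem~\ref{main}:} We begin with (c) and (b). Let $V$ be a representation of $K_{D'}$, and choose a countably infinite $\Sigma$ disjoint from $D'$. Then $u^*\cE(V)=V\otimes\cO$, with $\Gamma_\Sigma$ acting through $\Gamma_\Sigma\to K_{D'}$. Descent along $Z_\Sigma\to Z$ computes the cohomology of $\cL^{-k}\otimes\cE(V)$ from the cosimplicial complex
$$p\longmapsto R\Gamma(\Gamma_\Sigma^{\,p}\times Z_\Sigma,\ \cL^{-k}\otimes V).$$
By (\ref{acyc}), the terms vanish for $k>0$. For $k=0$ they are $\cO(\Gamma_\Sigma^{\,p})\otimes V$, independently of $Z$. This proves (c).

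In degree zero we obtain $H^0(Z,\cE(V))=V^{\Gamma_\Sigma}$. This equals $V^K$, because $\Gamma_\Sigma\to K_{D'}$ is surjective (Lemma~\ref{sections}). Taking $V=\Hom(V',V'')$ proves (b). The vanishing in (c) shows that there are no nonzero maps $\cL^k\otimes\cE(V')\to\cL^j\otimes\cE(V'')$ on $Z$ for $j<k$. This gives the uniqueness and functoriality in (a).

It remains to construct the filtration. Take $\Sigma$ as in Proposition~\ref{pairs} and $Y_n$ as in Lemma~\ref{acyclic}. By Lemma~\ref{finite}, $E$ has a standard filtration on each $Y_n$. We claim that two standard filtrations $F,F'$ on $Y_{n+r^2}$ agree on $Y_n$. Indeed, the bundle $\mathcal{H}om(F^k,E/F'^k)$ is an iterated extension of at most $r^2$ negative powers of $\cL$. Applying Lemma~\ref{acyclic} to one quotient at a time, we find that all of its sections vanish on $Y_n$. This proves the claim.

Restricting from $Y_{n+r^2}$ to $Y_n$ thus gives compatible filtrations, and hence a filtration $F$ of $E$ on $Z_\Sigma$. The bundle $\gr^k\otimes\cL^{-k}$ is trivial on each $Y_n$. By Lemma~\ref{acyclic}, two trivializations on $Y_{n+1}$ differ on $Y_n$ by a constant matrix. So the trivializations can be chosen compatibly, and
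$$\gr^k\cong\cL^k\otimes V_k\quad\mbox{on }Z_\Sigma$$
for finite-dimensional vector spaces $V_k$.

Let $B$ be affine and $\gamma\in\Gamma_\Sigma(B)$. Since $E$ and $\cL$ are equivariant, $\gamma^*F$ is another standard filtration of $E$ on $B\times Z_\Sigma$. By the second equation in (\ref{acyc}), it equals $F$. By the first, $\gamma$ acts on $\gr^k\otimes\cL^{-k}$ through an element of $GL(V_k)(B)$. Hence $F$ descends to $Z$, and $\gr^k\otimes\cL^{-k}$ descends to the bundle associated to a homomorphism $\Gamma_\Sigma\to GL(V_k)$. By Proposition~\ref{reps}, this is the restriction of an evaluation bundle.\hfill$\square$

\topic{Remark:} The filtration need not split. Let $k>0$, and let $V$ be the irreducible representation of $G$ of highest weight $(k+1)\theta$, placed at one point of $C$. Teleman's Borel--Weil--Bott theorem \cite{Te} gives $H^1(\Bun_G,\cL^k\otimes\cE(V))\cong H^0(\Bun_G,\cL^k)\neq0$.

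\subsection{Birkhoff varieties}

Take $C=\bp^1$. For $n\geq1$, let $\cM^n$ be the stack of $G$-bundles with a parabolic structure of type $P_I$ at $0$ and a trivialization over $n\infty$. Then $\hat\cF=\varprojlim\cM^n$, and the projections are affine and faithfully flat. Uniformization at $0$ gives
$$\cM^n=[\Lambda_n\backslash\cF],\qquad\Lambda_n=\{g\in G(\bc[z^{-1}]):g\equiv1\bmod z^{-n}\}.$$
The scheme $\hat Z_\lambda$ is the preimage of a reduced closed substack $Z^n\subset\cM^n$, which is normal by \cite[Proposition 3.2]{KS}.

As in \cite{GM}, we write $e_\mu$, $X_\mu$ and $S_\mu$ for the Schubert cells, Schubert varieties and Birkhoff strata of $\cF$. The point $\mu$ has an open neighborhood $\cU_\mu\cong S_\mu\times e_\mu$ that meets only the strata $S_\sigma$ with $\sigma\leq\mu$ \cite[\S 7]{GM}. In this chart the preimage of $Z^n$ is $S_\mu\times(e_\mu\cap\hat Z_\lambda)$. The second factor is reduced, since $\hat Z_\lambda$ has the same product form in the thick chart. So the preimage of $Z^n$ in $\cF$ is the ind-variety $Z_\lambda$. It is the union of the Richardson varieties $Z_\lambda\cap X_\sigma$, $\sigma\geq\lambda$. These are irreducible and normal, and have the expected dimension (\cite{K2}; see also \cite[\S 4]{KSch}). The cited normality results concern the full flag variety, and pass to $\cF$ and $\hat\cF$ by smooth descent.

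The flow of \cite[\S 2.2]{GM} is a one-parameter subgroup of the extended torus $\hat T$, with positive weights on the cells and negative weights on the strata. We use it to grade functions, with the sign chosen so that the coordinates on the strata have positive degree.

\begin{proposition}\label{descend}
Let $E$ be a vector bundle on $\hat Z_\lambda$, or a flow-equivariant vector bundle on $Z_\lambda$. Then $E$ is pulled back from $Z^n$ for some $n$.
\end{proposition}

\begin{proof}
Consider first $\hat Z_\lambda$. Let $j$ denote the inclusion of the union of the strata of codimension at most one, in $\hat Z_\lambda$ or in $Z^n$. This union is open and quasi-compact. Hence $j^*E$ is the pullback of a bundle $E_n$ at some finite level $n$. By normality and flat base change, $E=j_*j^*E$ is the pullback of $j_*E_n$. The sheaf $j_*E_n$ is a vector bundle by faithfully flat descent.

Now let $E$ be an equivariant bundle on $Z_\lambda$. We must make it $\Lambda_n$-equivariant. By the graded Nakayama lemma, a homogeneous lift of a basis of the fiber at $\lambda$ trivializes $E$ on $S_\lambda$. Let $p,a:\Lambda_n\times Z_\lambda\to Z_\lambda$ be the projection and the action. The trivialization gives an isomorphism $\phi:p^*E\to a^*E$ over $\Lambda_n\times S_\lambda$. It has degree zero, is the identity over $1\in\Lambda_n$, and satisfies the cocycle condition. We claim that $\phi$ extends to $\Lambda_n\times Z_\lambda$ for $n\gg0$.

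Let $B\ni1$ be a flow-stable closed subscheme of $\Lambda_n$ of finite type, and let $R=Z_\lambda\cap X_\sigma$. Suppose that $\mu\leq\sigma$ covers $\lambda$. Then $Z_\lambda\cap\cU_\mu\cong S_\mu\times\ba^1$, and the coordinate $\tau$ on $\ba^1$ has negative degree. The subscheme $R_0=\{\tau=0\}$ of $R\cap\cU_\mu$ is closed in $S_\mu$.

Let $i\geq0$ be minimal such that $\tau^i\phi$ is regular on $B\times(R\cap\cU_\mu)$, and suppose that $i>0$. Then the restriction of $\tau^i\phi$ to $B\times R_0$ is nonzero, has negative degree, and vanishes on $1\times R_0$. By the graded Nakayama lemma, the sections of $\mathcal{H}om(p^*E,a^*E)$ on $B\times R_0$ that vanish on $1\times R_0$ form the graded space
$$\mathfrak m_B\otimes\cO(R_0)\otimes\End(E_\mu),$$
where $\mathfrak m_B$ is the ideal of $1$. This ideal is generated by matrix coefficients of the powers $z^{-l}$ with $l\geq n$, whose degrees tend to infinity with $n$. So for $n$ large, depending only on the weights of $E_\mu$, the space has no elements of negative degree. Then $i=0$.

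Only finitely many $\mu$ cover $\lambda$, so one $n$ works for all $\mu$, $B$ and $R$. For this $n$ the map $\phi$ is regular on $B\times R^\circ$, where $R-R^\circ$ has codimension at least two. Since $R$ is normal, $\phi$ extends to $B\times R$. By density the extensions are compatible, are the identity over $1$, and satisfy the cocycle condition. They are therefore an equivariant structure.
\end{proof}

\noindent{\it Proof of Theorem~\ref{birkhoff}:} Apply Theorem~\ref{main} to the bundle on $Z^n$ given by Proposition~\ref{descend}. On $\hat\cF$ the universal bundle is trivialized on the formal disc at $\infty$. So $\cE(V)$ pulls back to the bundle associated to the action of $P_I$ on $V$ through its jets at the points of $\ba^1$. On $\cF$ the universal bundle is trivialized away from $0$, and the same holds using only the jets at $0$. If $P_I$ is the Iwahori subgroup, the latter action factors through a connected solvable group. Then $V$ has an invariant full flag by the Lie--Kolchin theorem.\hfill$\square$

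\subsection{Equivariant cohomology}

In this subsection $\cF$ may be any affine flag variety, as in \cite{GM}, and cohomology is singular cohomology with rational coefficients. Let $\tilde W$ be the affine Weyl group. Let $Z_{\mathcal I}$ be the finite union of Birkhoff varieties given by a nonempty upper order ideal $\mathcal I\subset\tilde W/\tilde W_I$. The complement of $\mathcal I$ is finite.

Let $\cR(Z_{\mathcal I})$ be the graded ring of functions $f:\mathcal I\to H^*_{\hat T}(pt)$ such that $f(\sigma)-f(r_\beta\sigma)$ is divisible by $\beta$ for every real affine root $\beta$, whenever both values are defined.

\begin{theorem}\label{gkm}
Restriction to the fixed points is an isomorphism $H^*_{\hat T}(Z_{\mathcal I})\cong\cR(Z_{\mathcal I})$.
\end{theorem}

\begin{proof}
By \cite[\S 6.3]{GM}, the map is injective and has the same image as $\cR(\cF)\to\cR(Z_{\mathcal I})$. So we must extend a given $f\in\cR(Z_{\mathcal I})$, homogeneous of polynomial degree $d$, to an element of $\cR(\cF)$.

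Regard $f$ as a function on a cofinite subset of $\tilde W$. Set the imaginary root $\delta$ equal to $1$. The values of $f$ become polynomials of degree at most $d$ on an affine space, on which $\tilde W=Q^\vee\rtimes W$ acts. Write $t_\gamma$ for translation by $\gamma\in Q^\vee$. The divisibility conditions say that $f(\sigma)$ and $f(t_{n\alpha^\vee}r_\alpha\sigma)$ agree on the hyperplane $\alpha=n$.

Fix $\sigma\in\tilde W$ and a root $\alpha$ of $G$, and put $a_i=f(t_{i\alpha^\vee}\sigma)$ and $b_j=f(t_{j\alpha^\vee}r_\alpha\sigma)$. View these as polynomials in $\alpha$, with coefficients that are polynomials in complementary coordinates. For $i$ and $j$ outside a finite set we have
$$a_i(i+j)=b_j(i+j).$$
The common value $\Phi(i,j)$ is thus a polynomial of degree at most $d$ in each variable separately. By interpolation it is a polynomial in $(i,j)$ of bidegree at most $(d,d)$. Hence $a_i(s)=\Phi(i,s-i)$ is a polynomial in $i$ of degree at most $2d$, wherever it is defined.

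It follows that for $w\in W$, the function $\gamma\mapsto f(t_\gamma w)$ is polynomial of degree at most $2d$ on every line parallel to a simple coroot. In the basis of simple coroots, its domain contains a product of cofinite subsets of $\bz$. On this product it is given by a polynomial $p_w$, again by interpolation. It then agrees with $p_w$ on its whole domain, by induction on the number of coordinates lying outside the chosen cofinite sets.

Define $\tilde f(t_\gamma w)=p_w(\gamma)$ for all $\gamma$. For fixed $w$ and $\alpha$, the required condition is
$$p_w(\gamma)|_{\alpha=n}=p_{r_\alpha w}(n\alpha^\vee+r_\alpha\gamma)|_{\alpha=n}.$$
This is a polynomial identity in $(\gamma,n)$. It holds on a Zariski dense set, and hence always. Finally, for $v\in\tilde W_I$ the function $\tilde f(\sigma v)-\tilde f(\sigma)$ is polynomial on each coset of $Q^\vee$ and vanishes outside a finite set. So it is zero, and $\tilde f$ descends to $\tilde W/\tilde W_I$. Homogenizing with respect to $\delta$ gives the desired extension.
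\end{proof}

\section{Appendix: Schubert varieties and uniformization}

\begin{lemma}\label{lines}
Any two points of a Schubert variety $X\subset\Gr_S$ are joined by a chain of lines in $X$. A vector bundle on $X$ that is trivial on every line is trivial.
\end{lemma}

\begin{proof}
A product of Bott--Samelson resolutions is a birational morphism $X_n\to X$, where $X_n\to X_{n-1}\to\cdots\to X_0=pt$ is a tower of $\bp^1$-bundles with sections \cite[\S 7.1]{K1}. Embed each $X_j$ in $X_n$ by the sections. A fiber of $X_j\to X_{j-1}$ maps to a translate of the orbit of $o$ under a minimal parabolic subgroup. So it maps to a point, or isomorphically onto a line. This gives the first assertion.

A bundle that is trivial on the fibers of a $\bp^1$-bundle is pulled back from any section. By induction, a bundle trivial on all lines becomes trivial on $X_n$. Since $X$ is normal, the projection formula shows that it is trivial on $X$.
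\end{proof}

Fix $x\notin D$ and put $R=\cO(C-x)$. The ind-group $G(R)$ is connected \cite{LS}.

\begin{lemma}\label{sections}
The restriction map $G(R)\to G_D$ has Zariski local sections everywhere, and its kernel is connected.
\end{lemma}

\begin{proof}
Since $G$ is simply-connected, its maximal torus is the product of the images of the simple coroots. Each $\alpha^\vee(a)$ is a product of root elements with parameters $\pm a^{\pm1}$ and $\pm1$. Hence an $\cO_D$-point of the big cell of $G$ is a product of root elements whose parameters depend regularly on the point. Lifting the parameters by a linear section of $R\to\cO_D$ gives a section over a nonempty open subset of $G_D$. This subset generates the connected group $G_D$, so translation gives sections everywhere.

Let $\Lambda$ be the kernel and $\Lambda^0$ its identity component. Then $G(R)/\Lambda^0\to G_D$ is a Zariski locally trivial covering of an irreducible variety, and so is trivial. As $G(R)$ is connected, $\Lambda=\Lambda^0$.
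\end{proof}

\begin{proposition}\label{unif}
For nonempty $\Sigma\subset C-D$, the map $u$ induces an isomorphism $[\Gamma_\Sigma\backslash\Gr_\Sigma]\cong\cM$.
\end{proposition}

\begin{proof}
The ind-scheme $\Gr_S$ classifies $G$-bundles on $C$ trivialized over $C-S$ \cite{BL,LS}. Hence $\Gr_\Sigma\times_\cM\Gr_\Sigma=\Gamma_\Sigma\times\Gr_\Sigma$. Let $x\in\Sigma$. By the theorem of Drinfeld and Simpson \cite{DS}, a family of $G$-bundles is trivial over $C-x$, \'etale locally on the base. By Lemma~\ref{sections}, the trivialization can locally be adjusted to induce a given level structure. So $u$ has \'etale local sections.
\end{proof}

\begin{proposition}\label{reps}
The vector bundle on $\cM$ associated to a homomorphism of ind-groups $\rho:\Gamma_\Sigma\to GL(V)$ is an evaluation bundle.
\end{proposition}

\begin{proof}
By Proposition~\ref{unif}, the bundle is determined by the restriction of $\rho$ to $\Gamma_{\{x\}}$ for a single $x\in\Sigma$. Let $\fg$ be the Lie algebra of $G$, and let $J\subset R$ be the ideal of $D$. The Lie algebra of $\Gamma_{\{x\}}$ contains $\fg\otimes J$. The kernel of $d\rho$ on $\fg\otimes J$ is an ideal of finite codimension. So it contains $\fg\otimes f$ for some nonzero $f\in J$, and therefore contains $[\fg\otimes f,\fg\otimes J]=\fg\otimes fJ$.

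Let $D'\geq D$ be the divisor on $C-x$ with ideal $fJ$, and let $\Lambda$ be the kernel of $G(R)\to G_{D'}$. A point of $\Lambda$ with values in a local Artinian algebra $(B,\mathfrak m)$ has the form $\gamma_0\exp\xi$, with $\gamma_0\in\Lambda(\bc)$ and $\xi\in\fg\otimes fJ\otimes\mathfrak m$. We have $\rho(\exp\xi)=\exp d\rho(\xi)=1$. Thus $\rho$ is locally constant on $\Lambda$, and by Lemma~\ref{sections} it is trivial there.

The same lemma gives $\Gamma_{\{x\}}/\Lambda=K_{D'}$. So $V$ is a representation of $K_{D'}$. Since $[\Lambda\backslash\Gr_x]=\cM_{D'}$, the associated bundle is $\cE(V)$.
\end{proof}

\end{document}
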